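# Strong dependence and the weight of measures: a proof by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillay proved that an NIP theory is strongly dependent exactly when no measure strongly forks with each of infinitely many independent average measures. We give a short proof. In the main direction we sample a finite array at random, and a union bound shows that it can be taken to be an ict-pattern. The same proof covers generically stable measures and patterns of finite depth.

## 1. Introduction

### Previous results

A stable theory is strongly dependent if and only if all its types have finite weight (Adler [1]). Pillay [8, Theorem 1.1] proved an analogue for NIP theories, with types replaced by average measures of indiscernible segments. The substantial direction starts from the measures and produces an array contradicting strong dependence. His proof has three stages.

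1. **Inconsistent rows.** If every instance $\varphi(c,y)$ is $\mu$-null, then $\exists x\bigwedge_{i<k}\varphi(x,y_i)$ is null for some Morley power of $\mu$. This uses Shelah's decomposition theorem for indiscernible sequences in strongly dependent theories [8, 2.4, 3.4, 3.6, 3.7].
2. **Consistent paths.** An induction with Borel sets and weakly random realizations of infinite Morley powers builds an array with consistent paths [8, 3.8].
3. **Change of pattern.** The array is an inp-pattern. Adler's results convert it to an ict-pattern, as in Shelah's definition [8, 2.3].

Pillay asked whether generically stable measures could replace average measures. Hrushovski, Pillay and Simon [5, Proposition 2.1] proved stage 1 in that generality, using a Vapnik–Chervonenkis estimate for symmetric measures. The journal version [9] of Pillay's paper works with generically stable measures.

Recently Chernikov and Jiang [2, Proposition 4.6] obtained a refinement for finite burden and sets of positive measure. It takes as input the fractional Helly property, which in NIP theories is a theorem of Matoušek [7].

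### What is new

The contribution is the proof. One finite union bound (Section 4) replaces all three stages. We never show that the rows of the sampled array are inconsistent. So we need neither Shelah's decomposition theorem, nor the result of [5], nor a fractional Helly theorem. Weakly random sequences and the Borel induction are not needed either. For average measures, this direction uses only bounded alternation, Riemann sums and compactness.

The device of fixing a witness for some coordinates and letting the other random coordinates avoid it appears in the proofs in [5] and [7]. Our observation is that applying it to every path through an array yields an ict-pattern directly. The converse direction uses the same measures as Pillay's proof, with the amalgam written down explicitly.

No lemma of [8] is assumed. The equivalence of the inp and ict definitions is proved along the way.

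## 2. Definitions and statement

Let $T$ be a complete NIP theory with monster model $\mathcal U$, and let $M$ denote a small model. The tuples $x,y,y_\alpha,z,w$ are finite, and formulas may have parameters. We use NIP in its standard form:

**(Alt)** For each formula $\theta(y,z)$ there is $K$ such that, for every indiscernible sequence $(a_t)$ and every $d$, the truth value of $\theta(a_t,d)$ changes at most $K$ times.

### Patterns

Consider formulas $\varphi_\alpha(x,y_\alpha)$ and tuples $b_{\alpha,i}$, for $\alpha<\kappa$ and $i<\omega$. A *path* $\eta$ chooses a column $\eta(\alpha)$ in each row $\alpha$. These data form:

- an *ict-pattern* of depth $\kappa$ in $x$ if, for every path $\eta$, the following set is consistent:
$$\{\varphi_\alpha(x,b_{\alpha,\eta(\alpha)}):\alpha<\kappa\}\ \cup\ \{\neg\varphi_\alpha(x,b_{\alpha,i}):\alpha<\kappa,\ i\ne\eta(\alpha)\};\tag{1}$$
- an *inp-pattern* of depth $\kappa$ in $x$ if $\{\varphi_\alpha(x,b_{\alpha,\eta(\alpha)}):\alpha<\kappa\}$ is consistent for every path, and each row $\{\varphi_\alpha(x,b_{\alpha,i}):i<\omega\}$ is $k_\alpha$-inconsistent for some finite $k_\alpha$.

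Shelah [10] calls $T$ *strongly dependent* if there is no ict-pattern of depth $\omega$. Pillay's working definition uses inp-patterns instead.

### Measures

We recall the background in which Pillay's theorem is stated; see [4, 6]. A measure is a finitely additive probability measure on formulas. A global measure does not fork over $M$ exactly when it is $M$-invariant. For such a measure $\mu(y)$, the Morley product is
$$(\mu\otimes\nu)(\theta(y,z))=\int\mu(\theta(y,b))\,d\nu(b).$$
The integral is over the types over any small model containing $M$ and the parameters of $\theta$. An infinite product is the union of its finite subproducts.

The *average measure* of an indiscernible sequence $(a_t)_{t\in[0,1]}$ gives $\theta(y)$ the Lebesgue measure of $\{t:\ \models\theta(a_t)\}$. It is *generically stable*, meaning definable over and finitely satisfiable in a small model.

An $M$-invariant generically stable measure $\mu$ is the only $M$-invariant global extension of $\mu|M$ [6, Section 3]. This uniqueness is what defines the product over $M$ in Pillay's statement: $\bigotimes_\alpha(\mu_\alpha|M)$ means $(\bigotimes_\alpha\mu_\alpha)|M$.

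A *nonforking extension* of $\mu|M$ is a measure over $M$ of the form
$$\theta(x,y)\longmapsto\int\mu'(\theta(c,y))\,d\lambda(c),$$
where $\lambda(x)$ is a measure over $M$ and $\mu'$ is an $M$-invariant global extension of $\mu|M$. A measure in $(x,y)$ over $M$ extending $\mu|M$ is a *strong forking extension* if it gives measure $1$ to some formula that is null for every nonforking extension.

**Definition.** A *weight configuration* of depth $\kappa$ in $x$ consists of a model $M$, global $M$-invariant generically stable measures $\mu_\alpha(y_\alpha)$ for $\alpha<\kappa$, and a measure $\Omega$ over $M$ in the variables $x,(y_\alpha)_{\alpha<\kappa}$, such that:

- (i) $\Omega$ extends $(\bigotimes_{\alpha<\kappa}\mu_\alpha)|M$;
- (ii) for each $\alpha$, the restriction of $\Omega$ to $(x,y_\alpha)$ is a strong forking extension of $\mu_\alpha|M$.

Given (i), condition (ii) says exactly that there are formulas $\varphi_\alpha(x,y_\alpha)$ over $M$ with
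$$\Omega(\varphi_\alpha)=1\qquad\text{and}\qquad\mu_\alpha(\varphi_\alpha(c,y_\alpha))=0\ \text{ for all }c\in\mathcal U.\tag{2}$$
To get (2) from (ii), take $\mu'=\mu_\alpha$ and $\lambda=\operatorname{tp}(c/M)$. Conversely, uniqueness forces $\mu'=\mu_\alpha$, so under (2) the integrand for $\varphi_\alpha$ is identically zero.

**Theorem.** Let $T$ be NIP, let $x$ be a finite tuple of variables, and let $1\le\kappa\le\omega$. The following are equivalent.

- (a) There is an ict-pattern of depth $\kappa$ in $x$.
- (b) There is an inp-pattern of depth $\kappa$ in $x$.
- (c) There is a weight configuration of depth $\kappa$ in $x$ in which every $\mu_\alpha$ is an average measure.
- (d) There is a weight configuration of depth $\kappa$ in $x$.

Taking $\kappa=\omega$, the theory is strongly dependent, in either definition, if and only if (c) fails for every $x$. This is [8, Theorem 1.1].

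## 3. Finite approximations

An *$\varepsilon$-approximation* of a global measure $\mu(y)$ for a formula $\theta(y,z)$ is a probability distribution $\sigma$ on finitely many tuples from $\mathcal U$ such that
$$|\mu(\theta(y,d))-\sigma(\theta(y,d))|\le\varepsilon\quad\text{for all }d\in\mathcal U.$$
Here $z$ lists all the free variables of $\theta$ other than $y$. The following lemma is standard; compare [3, Section 2].

**Lemma.**

1. Let $\mu$ be the average measure of $(a_t)_{t\in[0,1]}$. Let $\mu^{[N]}$ be the distribution of $a_t$ for $t$ uniform in $G_N=\{0,\frac1N,\dots,\frac{N-1}N\}$. Given $\theta$ and $\varepsilon>0$, the distribution $\mu^{[N]}$ is an $\varepsilon$-approximation of $\mu$ for $\theta$ for all large $N$.
2. For $\alpha<n$, let $\sigma_\alpha$ be an $\varepsilon$-approximation of an invariant measure $\mu_\alpha(y_\alpha)$ for $\theta(y_0,\dots,y_{n-1})$. Then
$$\big|(\mu_0\otimes\dots\otimes\mu_{n-1})(\theta)-(\sigma_0\times\dots\times\sigma_{n-1})(\theta)\big|\le n\varepsilon.$$

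*Proof.* 1. By (Alt), the truth value of $\theta(a_t,d)$ is constant on all but at most $K$ of the intervals $[\frac jN,\frac{j+1}N)$. So the error is at most $K/N$, whatever $d$ is.

2. Let $\sigma$ and $\tau$ approximate $\mu(y)$ and $\nu(z)$ for a formula $\theta(y,z,w)$, with errors $\varepsilon$ and $\delta$. Fix $d$, and integrate over a model that also contains $d$ and the support of $\sigma$. Writing $\approx_\varepsilon$ for equality up to $\varepsilon$,
$$\int\mu(\theta(y,b,d))\,d\nu(b)\ \approx_\varepsilon\ \int\sigma(\theta(y,b,d))\,d\nu(b)=\sum_a\sigma(a)\,\nu(\theta(a,z,d))\ \approx_\delta\ (\sigma\times\tau)(\theta(y,z,d)).$$
So $\sigma\times\tau$ is an $(\varepsilon+\delta)$-approximation of $\mu\otimes\nu$ for $\theta$. Induct on the number of factors. ∎

For the extension (d), and only there, we also quote the standard analogue of part 1. A generically stable measure in an NIP theory has an $\varepsilon$-approximation for every formula and every $\varepsilon>0$ [6, Theorem 3.2]. Finitely many formulas can be handled at once by coding them as instances of a single formula.

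## 4. From measures to a pattern

We prove that each of (c) and (d) implies (a).

Take a weight configuration and formulas $\varphi_\alpha$ as in (2). Fix positive integers $n\le\kappa$ and $m$. By compactness, it suffices to find an $n\times m$ array $(b_{\alpha,i})$ such that, for each of its $m^n$ paths, the corresponding finite set (1) is consistent. Call this an *$n\times m$ ict-array*.

Put
$$\psi(y_0,\dots,y_{n-1})=\exists x\bigwedge_{\alpha<n}\varphi_\alpha(x,y_\alpha).$$
By (2) we have $\Omega(\psi)=1$, so $(\bigotimes_{\alpha<n}\mu_\alpha)(\psi)=1$ by (i). Choose $0<\varepsilon<1/(nm^{n+1})$, and let $\sigma_\alpha$ be an $\varepsilon$-approximation of $\mu_\alpha$ for both $\psi$ and $\varphi_\alpha$. By the Lemma and (2),
$$(\sigma_0\times\dots\times\sigma_{n-1})(\psi)\ge1-n\varepsilon,\qquad\sigma_\alpha(\varphi_\alpha(c,y_\alpha))\le\varepsilon\ \text{ for all }c.$$

Choose the $nm$ entries $b_{\alpha,i}$ independently, each with distribution $\sigma_\alpha$. This is a finite probability space.

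Fix a path $\eta$, and reveal the entries on it first. Except with probability at most $n\varepsilon$, they satisfy $\psi$. When they do, choose a witness $c$ for $\psi$ that **depends only on those entries**.

The other $n(m-1)$ entries are independent of the revealed ones. So each of them satisfies $\varphi_\alpha(c,b_{\alpha,i})$ with conditional probability at most $\varepsilon$. If none does, then $c$ realizes (1). Hence (1) is inconsistent for $\eta$ with probability at most
$$n\varepsilon+n(m-1)\varepsilon=nm\varepsilon.$$

The probability that this happens for some path is at most $m^n\cdot nm\varepsilon<1$. So some outcome is an $n\times m$ ict-array. ∎

## 5. From a pattern to measures

Since (c) trivially implies (d), it remains to prove (a) ⇒ (b) ⇒ (c).

Both kinds of pattern are preserved when each row is replaced by an infinite subsequence. By Ramsey's theorem and compactness, we may therefore take each row to be indiscernible, indexed by $\omega$ or by $[0,1]$ as we wish.

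**(a) ⇒ (b).** This is the usual pairing argument. Take an ict-pattern with indiscernible rows, and consider the formulas
$$\varphi_\alpha(x,b_{\alpha,2i})\wedge\neg\varphi_\alpha(x,b_{\alpha,2i+1})\qquad(\alpha<\kappa,\ i<\omega).$$
Every path $\eta$ through this array is consistent, by (1) for the path $2\eta$. If $c$ satisfies $k$ of the formulas in row $\alpha$, then $\varphi_\alpha(c,b_{\alpha,i})$ changes truth value at least $k$ times. So (Alt) bounds $k$, and the new array is an inp-pattern.

**(b) ⇒ (c).** Take an inp-pattern with indiscernible rows $(b_{\alpha,t})_{t\in[0,1]}$. Let $M$ contain the array and the parameters of the $\varphi_\alpha$. Let $\mu_\alpha$ be the average measure of row $\alpha$, which is $M$-invariant. Any $c$ satisfies $\varphi_\alpha(c,b_{\alpha,t})$ for only finitely many $t$, so $\mu_\alpha(\varphi_\alpha(c,y_\alpha))=0$.

For each path $\eta$, choose $c_\eta$ satisfying $\varphi_\alpha(x,b_{\alpha,\eta(\alpha)})$ for all $\alpha$. For $N\ge1$, pick a random path whose coordinates $\eta(\alpha)$ are independent and uniform in $G_N$ for $\alpha<\min(N,\kappa)$, and are $0$ otherwise. Let $\Omega_N$ be the finitely supported distribution of
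$$\big(c_\eta,\ (b_{\alpha,\eta(\alpha)})_{\alpha<\kappa}\big).$$
For each formula $\theta$ over $M$, let $\Omega(\theta)$ be the limit of $\Omega_N(\theta)$ along a fixed nonprincipal ultrafilter. Then $\Omega$ is a measure over $M$.

Every $\Omega_N$ gives $\varphi_\alpha$ measure $1$, so (2) holds. For a formula $\theta(y_0,\dots,y_{n-1})$ over $M$ and $N\ge n$, the Lemma gives
$$\Omega_N(\theta)=\big(\mu_0^{[N]}\times\dots\times\mu_{n-1}^{[N]}\big)(\theta)\ \longrightarrow\ (\mu_0\otimes\dots\otimes\mu_{n-1})(\theta)\qquad(N\to\infty).$$
So (i) holds too. This completes the proof of the Theorem. ∎

## 6. A by-product

This section is not needed for the Theorem. It shows that the same sampling argument also gives the result of [5] that we bypassed.

**Proposition.** Suppose that $\varphi_0,\dots,\varphi_{n-1}$ admit no $n\times m$ ict-array. Let $\mu_0,\dots,\mu_{n-1}$ be generically stable, let $\psi$ be as in Section 4, and put
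$$\delta=(\mu_0\otimes\dots\otimes\mu_{n-1})(\psi),\qquad\gamma=\sup_{\alpha,c}\mu_\alpha(\varphi_\alpha(c,y_\alpha)).$$
Then $\delta^{m^n}\le nm^{n+1}\gamma$.

*Proof.* We may assume $\delta>0$. Sample an array as in Section 4, with $0<\varepsilon<\delta/n$. Let $P_j$ be the probability that $\psi$ holds on every path that uses column $0$ in all rows $\alpha\ge j$. Then $P_0\ge\delta-n\varepsilon$.

Let $p$ be the conditional probability of the event defining $P_j$, given all rows other than $j$. The $m$ entries of row $j$ are independent and identically distributed. So Jensen's inequality gives $P_{j+1}=\mathbb E(p^m)\ge(\mathbb Ep)^m=P_j^m$. Hence $P_n\ge(\delta-n\varepsilon)^{m^n}$.

If $\psi$ holds on every path, then by hypothesis there is a path on which $\psi$ holds but (1) is inconsistent. For a fixed path, this has probability at most $nm(\gamma+\varepsilon)$, as in Section 4. So $P_n\le nm^{n+1}(\gamma+\varepsilon)$. Let $\varepsilon\to0$. ∎

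Take every $\varphi_\alpha$ equal to $\varphi$, and take $n$ greater than the VC dimension of the family $\{\varphi(c,\mathcal U)\}_c$. There is no $n\times2$ ict-array, since its first column would be shattered. So $\gamma=0$ implies $\delta=0$, which gives [5, Proposition 2.1].

If instead there is no inp-pattern of depth $n$ in $x$, then (a) ⇒ (b) and compactness supply a suitable $m$ for any $\varphi_0,\dots,\varphi_{n-1}$. This recovers [2, Proposition 4.6] for generically stable measures in NIP theories.

## References

[1] H. Adler, *Strong theories, burden, and weight*, preprint, 2007.

[2] A. Chernikov and C. Jiang, *Fractional Helly property and combinatorics of forking in NTP₂ theories*, arXiv:2605.18123, 2026.

[3] G. Conant and K. Gannon, *Remarks on generic stability in independent theories*, Ann. Pure Appl. Logic 171 (2020), 102736.

[4] E. Hrushovski and A. Pillay, *On NIP and invariant measures*, J. Eur. Math. Soc. 13 (2011), 1005–1061.

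[5] E. Hrushovski, A. Pillay and P. Simon, *A note on generically stable measures and fsg groups*, Notre Dame J. Formal Logic 53 (2012), 599–605.

[6] E. Hrushovski, A. Pillay and P. Simon, *Generically stable and smooth measures in NIP theories*, Trans. Amer. Math. Soc. 365 (2013), 2341–2366.

[7] J. Matoušek, *Bounded VC-dimension implies a fractional Helly theorem*, Discrete Comput. Geom. 31 (2004), 251–255.

[8] A. Pillay, *Strong dependence, weight, and measure*, arXiv:1005.0076, 2010.

[9] A. Pillay, *Weight and measure in NIP theories*, Notre Dame J. Formal Logic 54 (2013), 567–578.

[10] S. Shelah, *Dependent first order theories, continued*, Israel J. Math. 173 (2009), 1–60.
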